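\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\IRR}{\mathrm{IRR}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rev}[1]{#1^{\mathrm R}}
\newcommand{\ol}{\overline}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\begin{document}
\title{Church-Rosser congruential languages among the deterministic
context-free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper asks which deterministic context-free languages are Church-Rosser
congruential. We show that all well-matched visibly pushdown languages have
this property, and that every visibly pushdown language acquires it when end
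markers are added. The systems can be chosen Parikh-reducing if the monoid of
well-matched words has only abelian subgroups. Two decision problems are then
solved for a given deterministic pushdown automaton: 1.)~it is decidable
whether its language is a well-matched visibly pushdown language, and
2.)~it is undecidable whether its language is Church-Rosser congruential.
These results settle Open Problem~40 of Kfoury's survey on string rewriting.
\end{abstract}

\section{Introduction}
McNaughton, Narendran and Otto \cite{MNO88} call a language Church-Rosser
congruential if it consists of finitely many classes of a finite, confluent
and length-reducing rewriting system. No auxiliary letters are allowed.
The language $\{a^nb^n \mid n\geq 1\}$ is an example, but the deterministic
context-free language $\{a^mb^n \mid m>n\}$ is not. Even the regular case
was open for a long time. It was solved for star-free languages in
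\cite{DKW12} and in general by Diekert, Kufleitner, Reinhardt and Walter
\cite{DKRW15}. Walter \cite{Wal17} then obtained Parikh-reducing systems for
monoids with abelian subgroups.

What happens above the regular languages is Open Problem~40 in the recent
survey of Kfoury \cite{Kfo26}. Its first part asks for a natural,
structurally defined class of deterministic context-free languages which
strictly contains the regular languages and whose members are all
Church-Rosser congruential. Its second part asks whether one can decide if a
deterministic context-free language lies in this class, and whether one can
decide if it is Church-Rosser congruential.\footnote{If the system itself
were required to have finite index, the last property would be regularity by
\cite{DKRW15}, which is decidable by \cite{Ste67}. We use the standard
definition, in which only the language has to consist of finitely many
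classes.}

We answer all three questions. For the first part we take the well-matched
visibly pushdown languages \cite{Meh80,AM04}, that is, the bracket encodings
of regular sets of unranked forests. Replacing small subtrees from the bottom
up is a classical method for parenthesis languages \cite{McN67}, see also
\cite{BS85}. It does not suffice here, since the children of a node can form
an arbitrary regular language. Instead we use the lifting scheme of
\cite{DKW12,DKRW15,Wal17}. There, the irreducible words of an inner system
become the letters of an outer system, a guard keeps the two systems from
overlapping, and Walter's alphabet reduction bounds the length of the new
letters. In our setting the nesting depth is unbounded, so a single system
has to be inner and outer at once. A sufficiently long guard removes this
circularity. The result for regular languages enters as a black box.

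The two decision problems are presented as equivalent in \cite{Kfo26}, but
they turn out to have opposite answers. Membership in our class is decidable.
The proof adapts the stack analysis in the regularity tests of Stearns
\cite{Ste67} and Valiant \cite{Val75}, and it relies on S\'enizergues'
equivalence test \cite{Sen01}. The closest earlier result known to us is
Knuth's test for parenthesis languages \cite{Knu67}. In contrast, being
Church-Rosser congruential is undecidable, even for deterministic automata
whose stack makes only one turn.

\section{Preliminaries}
\paragraph*{Words and Languages}
Alphabets are finite. We write $1$ for the empty word, $\abs w$ for the
length of $w$, $\abs w_a$ for its number of letters $a$, and $\rev w$ for its
reversal. A \emph{factor} is contiguous, while a \emph{subword} may be
scattered. A \emph{weight} is a homomorphism $A^*\to(\mathbb N,+)$ which is
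positive on letters. For $L\subseteq A^*$ we write $u\equiv_L v$ if
$xuy\in L\Leftrightarrow xvy\in L$ for all $x,y\in A^*$. If $L$ is a union of
classes of some congruence, then that congruence is contained in $\equiv_L$.

\paragraph*{Rewriting systems}
A \emph{system} is a finite set $S$ of rules $\ell\to r$. It is
\emph{weight-reducing} if every rule decreases the given weight. It is
\emph{Parikh-reducing} if every rule decreases every weight, and
\emph{subword-reducing} if $r$ is always a proper subword of $\ell$. A
weight-reducing system is confluent if and only if the critical pairs
resolve, which are the pairs arising from overlapping occurrences of left
sides \cite{BO93}. We then call it a \emph{Church-Rosser system}. Each of
its classes contains exactly one word of $\IRR_S$, the set of irreducible
words. It has \emph{finite index} if $\IRR_S$ is finite.

We say that $S$ \emph{respects} $L$ if $\ell\equiv_L r$ for all rules. A
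Church-Rosser system \emph{defines} $L$ if $L$ is a finite union of its
classes. This holds exactly if $S$ respects $L$ and $L\cap\IRR_S$ is finite.
A language is \emph{Church-Rosser congruential} if some length-reducing
Church-Rosser system defines it. It is \emph{congruential} if it is a finite
union of classes of the congruence generated by an arbitrary finite system.

\begin{theorem}\label{thm:regular}
Let $\varphi:K^*\to M$ be a homomorphism to a finite monoid.
\begin{enumerate}[a)]
\item \textup{\cite{DKRW15}} For every weight on $K$ there is a
weight-reducing Church-Rosser system of finite index with
$\varphi(\ell)=\varphi(r)$ for all rules $\ell\to r$.
\item \textup{\cite[Section~4]{Wal17}} If all subgroups of $M$ are abelian,
then there is such a system which is Parikh-reducing.
\end{enumerate}
\end{theorem}

\paragraph*{Well-matched words}
Let $A$ be partitioned into \emph{calls} $A_c$, \emph{returns} $A_r$ and
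\emph{internal} letters. The \emph{height} $h(w)$ is the number of calls in
$w$ minus the number of returns. A word is \emph{well-matched} if it has
height $0$ and no prefix of negative height. These words form a monoid $W$.
A \emph{tree} is an internal letter or a word $cwr$ with $c\in A_c$,
$w\in W$ and $r\in A_r$. Cutting $u\in W$ after each prefix of height $0$
gives its unique factorization $u=t_1\cdots t_k$ into trees.

\begin{lemma}\label{lem:overlap}
Let $u=t_1\cdots t_k$ be a product of trees.
\begin{enumerate}[a)]
\item If $u=xy$ and $yz\in W$, then $x,y,z\in W$.
\item An occurrence of a nonempty well-matched factor in $u$ either has the
form $t_i\cdots t_j$ or lies strictly between the first and the last letter
of some $t_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a) we have $h(y)\geq 0$ because $y$ is a prefix of $yz$, and $h(y)\leq0$
because $y$ is a suffix of $u$. Thus both words are cut at height $0$.
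In b) the occurrence starts and ends at the same height and never goes below
it. If this height is $0$, both ends are borders between trees. Otherwise
the occurrence touches no such border.
\end{proof}

\paragraph*{Visibly pushdown languages}
A deterministic \emph{visibly pushdown automaton} makes one step per letter
and accepts by final state. It pushes one symbol on a call and pops one on a
return, where an empty stack stays empty. On an internal letter it ignores
the stack. The accepted languages are the \emph{visibly pushdown languages}
\cite{AM04}. A well-matched word restores the stack and acts on the states
independently of it. Hence $M_L=W/{\equiv_L}$ is a finite monoid for every
such language $L$. For \emph{well-matched languages}, meaning subsets of
$W$, the converse holds.

\begin{theorem}[\cite{AKMV05}]\label{thm:akmv}
A language $L\subseteq W$ is a visibly pushdown language if and only if $M_L$
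is finite.
\end{theorem}

\section{Church-Rosser systems for visibly pushdown languages}
\subsection{Outline}
Fix a visibly pushdown language $L\subseteq A^*$, put $m=\abs{M_L}$ and
$N=2m^{m-1}$, and let $\varphi:W\to M_L$ be the natural homomorphism. We use
two kinds of rules. Horizontal rules shorten sequences of small trees, and
vertical rules shorten large trees whose content is irreducible. The first
step is an alphabet reduction.

\begin{lemma}\label{lem:small}
For every tree $t$ with $\abs t>N$ there is a tree $\gamma(t)\equiv_L t$
which is a proper subword of $t$.
\end{lemma}
\begin{proof}
Suppose that $t$ has no such subword. If one tree occurring in $t$ properly
contains another one, then they have different images under $\varphi$, since
otherwise we could replace the outer by the inner. So a chain of nested trees
in $t$ has at most $m$ members. If $ct_1\cdots t_kr$ occurs in $t$, with
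trees $t_i$, then $k<m$. Otherwise two of the products $t_1\cdots t_i$ with
$0\leq i\leq k$ have the same image, and we could delete the trees between
them.

By induction on $d$, a tree in $t$ whose chains have at most $d$ members has
length at most $2m^{d-1}$. Indeed, this is clear for $d=1$, and
$2+(m-1)\cdot 2m^{d-2}\leq 2m^{d-1}$ for $d\geq2$. Hence $\abs t\leq N$.
\end{proof}

Let $K$ be the finite set of trees of length at most $N$. It freely generates
a submonoid of $W$, so we may regard $K$ as an alphabet. A weight on $A$
induces a weight on $K$. The following lemma is our counterpart of
\cite[Lemma~3.1]{Wal17}. Putting a fixed amount of context around each rule
is a device from \cite{DKRW15}.

\begin{lemma}\label{lem:lift}
Fix a weight on $A$. Let $T_0$ be a weight-reducing Church-Rosser system of
finite index over $K$ whose rules preserve $\varphi$. Define
\begin{align*}
T&=\{\,g\ell\to gr \mid g\in K^N,\ (\ell\to r)\in T_0\,\},\\
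V&=\{\,cwr\to\gamma(cwr) \mid c\in A_c,\ r\in A_r,\
   w\in K^*\cap\IRR_T,\ \abs{cwr}>N\,\},
\end{align*}
where $\IRR_T$ is taken over the alphabet $K$, and consider $S=T\cup V$ as a
system over $A$. Then
\begin{enumerate}[a)]
\item $S$ is a weight-reducing Church-Rosser system which respects $L$, and
both sides of every rule are well-matched,
\item $W\cap\IRR_S$ is finite,
\item $S$ is Parikh-reducing if $T_0$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Over $K$, the system $T$ leaves the first $N$ letters of a word untouched and
applies $T_0$ to the rest. It is therefore confluent and of finite index. In
particular, $V$ is finite. The rules of $V$ are subword-reducing, and a rule
which reduces a weight on $K$ induced from $A$ reduces the corresponding
weight on $A$. This gives c) and everything in a) except confluence.

Every left side of $S$ is well-matched and longer than $N$ as a word over
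$A$. Every left side of $V$ is a single tree which does not belong to $K^*$.

First let $xy$ and $yz$ be left sides with $x,y,z$ nonempty. By
Lemma~\ref{lem:overlap} the words $x,y,z$ are well-matched. Thus neither left
side is a tree, both rules belong to $T$, and $x,y,z\in K^*$. This is a
critical pair of $T$ over $K$, so it resolves.

Next consider an occurrence of a left side $\ell'$ in a word of $K^*$. It is
too long to lie inside one letter of $K$. By Lemma~\ref{lem:overlap} it is a
product of consecutive letters of $K$, and so it belongs to a rule of $T$.
Consequently, an occurrence of $\ell'$ in a left side of $T$ is again a
critical pair of $T$ over $K$. An occurrence in a left side $cwr$ of $V$ is
either the whole word, in which case the two rules coincide, or it lies in
$w$. The latter contradicts $w\in\IRR_T$. Hence $S$ is confluent.

For b) we show by induction on the length that every irreducible tree belongs
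to $K$. This is clear for internal letters. If $cwr$ is irreducible, then $w$
is a product of shorter irreducible trees, so $w\in K^*\cap\IRR_T$. Since
$cwr$ is not a left side of $V$, we get $\abs{cwr}\leq N$. It follows that
$W\cap\IRR_S$ is contained in the finite set $K^*\cap\IRR_T$.
\end{proof}

\subsection{Well-matched languages}
\begin{theorem}\label{thm:wm}
Let $L$ be a well-matched visibly pushdown language. For every weight there
is a weight-reducing Church-Rosser system which defines $L$. In particular,
$L$ is Church-Rosser congruential. If all subgroups of $M_L$ are abelian,
then the system can be chosen Parikh-reducing.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:regular} to the restriction of $\varphi$ to $K^*$ and
pass the resulting system to Lemma~\ref{lem:lift}. The system $S$ respects
$L$, and $L\cap\IRR_S\subseteq W\cap\IRR_S$ is finite.
\end{proof}

Every regular language is a well-matched visibly pushdown language, since we
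may declare all letters internal. The class also contains all Dyck languages,
and its members are deterministic context-free. So Theorem~\ref{thm:wm}
answers the first part of Kfoury's problem.

\subsection{Languages with end markers}
Unmatched letters cannot simply be allowed. For a call $c$ and a return $r$,
the visibly pushdown language $\{c^ir^j\mid i>j\}$ meets infinitely many
classes of its syntactic congruence and is therefore not congruential. Two
new letters $\lm$ and $\rmk$ remove this obstacle.

\begin{theorem}
If $L$ is any visibly pushdown language, then $\lm L\rmk$ is Church-Rosser
congruential. The statements of Theorem~\ref{thm:wm} on weights and on
Parikh-reducing systems hold for $\lm L\rmk$ as well.
\end{theorem}
\begin{proof}
Take $S$ from Theorem~\ref{thm:regular} and Lemma~\ref{lem:lift} as before.
Let $I=W\cap\IRR_S$. The finite sets $X=IA_r$ and $Y=A_cI$ are a prefix code
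and a suffix code, respectively. Let $Q$ be the state set of a deterministic
visibly pushdown automaton for $L$ and let $k=\abs Q^{\abs Q}$.

A word in $X^*$ leads from the initial configuration to one with empty stack.
By the pigeonhole principle we can delete at least one block of $X$ from any
$x\in X^k$ so that the result $x'$ leads to the same state. A word in $Y^*$
acts on $Q$ independently of the stack. So we can delete at least one block
of $Y$ from any $y\in Y^k$ so that the result $y'$ has the same action.
Choose one $x'$ for each $x$ and one $y'$ for each $y$, and add the rules
\[ \lm x\to\lm x' \qquad\text{and}\qquad y\rmk\to y'\rmk. \]
They are subword-reducing, and the enlarged system respects $\lm L\rmk$.

We claim that there are no new critical pairs. Note that nonempty suffixes of
words in $X^+$ have negative height, and nonempty prefixes of words in $Y^+$
have positive height. A left side of $S$ which overlaps $\lm x$ starts inside
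$x$. Being well-matched, it cannot contain the last letter of a block of $X$.
So it lies inside a word of $I$, which is impossible. The case of $y\rmk$ is
symmetric. An overlap of $\lm x$ and $y\rmk$ would be a nonempty suffix of
$x$ and a prefix of $y$, which the heights exclude. Two overlapping left
sides of the form $\lm x$ start at the same position, and they are equal
because $X$ is a prefix code. The same holds for left sides $y\rmk$.

Finally, $A^*=(WA_r)^*W(A_cW)^*$. Thus every irreducible word of $\lm L\rmk$
belongs to $\lm X^iIY^j\rmk$ for some $i,j<k$, and there are only finitely
many.
\end{proof}

\section{Beyond Visibly Pushdown Languages}
Brackets cancel in one direction only, and this kept the rules above apart.
Cancellation in both directions can make confluence impossible, even for a
deterministic one-counter language. Let
$\nu(w)=\abs w_a+\abs w_b-\abs w_c$ and
$Z=\{w\in\{a,b,c\}^*\mid \nu(w)=0\}$.

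\begin{proposition}
The language $Z$ is a single class of a finite length-reducing system, but it
is not Church-Rosser congruential.
\end{proposition}
\begin{proof}
The rules which erase $ac$, $bc$, $ca$ and $cb$ preserve $\nu$ and reduce
every word of $Z$ to $1$. Now assume that a length-reducing Church-Rosser
system $S$ defines $Z$. Its rules preserve $\nu$. Let $d$ bound the lengths
of its left sides and of the words in $Z\cap\IRR_S$.

The word $a^nc^nb^n$ reduces to $eb^n$ and to $a^ne'$ for some
$e,e'\in Z\cap\IRR_S$. These two words have a common descendant $w$, and
$n=\nu(w)\leq\abs w\leq n+d$. Hence each of them reaches $w$ in at most $d$
steps. A step removes at most $d$ occurrences of any letter, so
$\abs w_a\geq n-d^2$ and $\abs w_b\geq n-d^2$. For $n>2d^2+d$ this
contradicts $\abs w\leq n+d$.
\end{proof}

\section{Complexity of the decision problems}
\subsection{Recognizing well-matched visibly pushdown languages}
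\begin{theorem}\label{thm:dec}
Given a deterministic pushdown automaton for $L\subseteq A^*$ and a partition
of $A$, it is decidable whether $L$ is a well-matched visibly pushdown
language.
\end{theorem}

There are only finitely many partitions, so one can also decide whether a
suitable partition exists.

\begin{proof}
We use a standard normal form, see \cite{Sti01}. The automaton accepts
$L\rmk$ by empty stack, every transition replaces the top symbol by at most
two symbols, and every transition which reads no letter pops. Put
$h(\rmk)=0$. Let $Q$ be the set of states and $\Gamma$ the stack alphabet.
Configurations are written $p\alpha$, with the top of the stack on the left.
We write $\kappa\xrightarrow{u}\kappa'$ if some computation from $\kappa$ to
$\kappa'$ reads $u$. Let $\kappa_0\in Q\Gamma$ be the initial configuration
and let $L(\kappa)$ be the language accepted from $\kappa$.

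For $x\in A^*$ let $\Res(x)=\{y\mid xy\in L\}$, and call $x$ \emph{live} if
this set is nonempty. If $\kappa_0\xrightarrow{x}\kappa$, then
$L(\kappa)=\Res(x)\rmk$. Further, let
\[
L(p,\alpha,q)=\{v\mid p\alpha\xrightarrow{v}q\},\qquad
\Pop(p\alpha)=\{q\mid L(p,\alpha,q)\neq\emptyset\}.
\]
We have $L(p\alpha\gamma)=\bigcup_qL(p,\alpha,q)L(q\gamma)$. By determinism,
$v^{-1}L(p\alpha\gamma)=L(q\gamma)$ for every $v\in L(p,\alpha,q)$.
Therefore
\begin{equation}\label{eq:cancel}
L(p\alpha\gamma)=L(p\alpha\gamma')\iff
L(q\gamma)=L(q\gamma')\text{ for all }q\in\Pop(p\alpha).
\end{equation}
For $\delta\in\Gamma^*$ define a partial map $\varepsilon_\delta$ on $Q$ by
$\varepsilon_\delta(q)=q'$ if $1\in L(q,\delta,q')$. Then
$\varepsilon_{\delta\delta'}=\varepsilon_{\delta'}\circ\varepsilon_\delta$.

A \emph{pump} is a triple $(pX,u,z)\in Q\Gamma\times A^+\times A^*$ with
$h(u)=0$ for which there are computations $pX\xrightarrow{u}pX\delta$ and
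$pX\xrightarrow{z}p'\alpha$ satisfying
\[
\Pop(p'\alpha\delta)=\Pop(p'\alpha)\qquad\text{and}\qquad
\varepsilon_\delta\circ\varepsilon_\delta=\varepsilon_\delta .
\]
The pump is \emph{essential} if there are $x\in A^*$ and $\gamma\in\Gamma^*$
with $\kappa_0\xrightarrow{x}pX\gamma$ and $\Res(xuz)\neq\Res(xz)$. We show
that essential pumps are the only obstruction.

\begin{lemma}\label{lem:necessary}
If $M_L$ is finite, then no pump is essential.
\end{lemma}
\begin{proof}
Consider a pump and a computation $\kappa_0\xrightarrow{x}pX\gamma$ as above.
Write $u=u_1u_2$, where $u_1$ is a prefix of minimal height. Then
$u_2u_1\in W$ and $xu^kz=xu_1(u_2u_1)^{k-1}u_2z$ for $k\geq1$. Since $M_L$ is
finite, there are $k,n\geq1$ with $\Res(xu^kz)=\Res(xu^{k+n}z)$, that is,
\[ L(p'\alpha\delta^k\gamma)=L(p'\alpha\delta^{k+n}\gamma). \]
Let $D=\Pop(p'\alpha)$. The definition of a pump gives
$\Pop(p'\alpha\delta^k)=D$, and $\Pop(q\delta)\subseteq D$ for $q\in D$. By
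\eqref{eq:cancel} we obtain $L(q\gamma)=L(q\delta^n\gamma)$ for all
$q\in D$. Applying \eqref{eq:cancel} to $q\delta$ also yields
$L(q\delta\gamma)=L(q\delta^{n+1}\gamma)$. So both families
$E_q=L(q\gamma)$ and $E_q=L(q\delta\gamma)$ solve the equations
\[ E_q=\bigcup_{q'\in D}L(q,\delta^n,q')\,E_{q'}\qquad(q\in D). \]

We show by induction on $\abs v$ that, for all $q\in D$, a word $v$ is in
$L(q\gamma)$ if and only if it is in $L(q\delta\gamma)$. Note that
$\varepsilon_{\delta^n}=\varepsilon_\delta$. If $q'=\varepsilon_\delta(q)$ is
defined, then
$L(q\gamma)=L(q\delta^n\gamma)=L(q'\gamma)=L(q\delta\gamma)$. Otherwise no
set $L(q,\delta^n,q')$ contains the empty word, and the equations reduce the
claim to shorter words. Now \eqref{eq:cancel} gives
$L(p'\alpha\gamma)=L(p'\alpha\delta\gamma)$, which means
$\Res(xz)=\Res(xuz)$.
\end{proof}

For the converse we compare the stack with the height of the input. Consider
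a computation from $\kappa_0$ on a live word $x$ which ends with $m$ symbols
on the stack. We have $m\geq1$, because $\rmk$ has not been read. For
$1\leq i\leq m$ let $p_iX_i\gamma_i$ be its last configuration with exactly
$i$ stack symbols, and let $x_i$ be the prefix of $x$ read until then. We
call $i$ a \emph{level} and $h(x_i)$ its \emph{height}. For $i<j$ we can
write $x_j=x_iu_{ij}$ and $\gamma_j=\delta_{ij}\gamma_i$, where
\[
p_iX_i\xrightarrow{u_{ij}}p_jX_j\delta_{ij},\qquad \abs{\delta_{ij}}=j-i.
\]
The word $u_{ij}$ is nonempty, since every pushing transition reads a letter.

\begin{lemma}\label{lem:levels}
Let $L\subseteq W$. There are constants $B$ and $C$, depending only on the
automaton, such that every computation as above has the following
properties.
\begin{enumerate}[a)]
\item $h(x_i)\leq h(x_j)+C$ for all $i\leq j$.
\item Suppose that $xv$ is live and that the continuation of the computation
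exposes $\gamma_i$ for the first time after reading $v$. Then
$h(x_i)\geq h(xv)-C$.
\item Among any $B$ levels of equal height there are $i<j$ such that
$(p_iX_i,u_{ij},z)$ is a pump, where $x=x_jz$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $pX\in Q\Gamma$ and each configuration $\kappa$ with at most two
stack symbols which is reachable from $pX$, fix a shortest word leading from
$pX$ to $\kappa$. Let $C_0$ bound the lengths of these words. If a part of an
accepting computation has the form $pX\xrightarrow{y}\kappa$, on top of an
untouched stack, then $y$ can be replaced by the fixed word. All accepted
words have height $0$, so $\abs{h(y)}\leq C_0$. This gives
$\abs{h(u_{i,i+1})}\leq C_0$, and it gives b) for every $C\geq C_0$.

For a), extend the computation to an accepting one. Let $q_i$ be the state in
which the extension first exposes $\gamma_i$, and label the level $i$ with
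$(p_i,X_i,q_i)$. Suppose that $i<j$ have the same label. Then
$p_iX_i\xrightarrow{u_{ij}}p_iX_i\delta_{ij}$ and
$q_i\in\Pop(p_iX_i)\cap\Pop(q_i\delta_{ij})$, and $L(q_i\gamma_i)$ is
nonempty. Hence $x_iu_{ij}^k$ is live for all $k$. Live words have
nonnegative height, and so $h(u_{ij})\geq0$.

Now let $i\leq j$ be arbitrary. Go from $i$ to the last level up to $j$ with
the same label. If this level is not $j$, go up by one and repeat. The moves
of the first kind do not decrease the height. There are at most
$\abs Q^2\abs\Gamma$ moves of the second kind, because each of them leaves a
label for good. Thus a) holds with $C=C_0\abs Q^2\abs\Gamma$.

For c), put $\delta_{mm}=1$ and $D_i=\Pop(p_mX_m\delta_{im})$. Colour a pair
$i<j$ with $\varepsilon_{\delta_{ij}}$. If $B$ is large enough, then the
pigeonhole principle and Ramsey's theorem provide three of the given levels
$i<j<l$ which have the same triple $(p_i,X_i,D_i)$ and whose pairs all have
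the same colour. This colour is idempotent, since
$\delta_{il}=\delta_{jl}\delta_{ij}$. We obtain a pump with
$\delta=\delta_{ij}$ and $p'\alpha=p_mX_m\delta_{jm}$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $L\subseteq W$ and no pump is essential, then $M_L$ is finite.
\end{lemma}
\begin{proof}
Call a live word $x$ \emph{minimal} if no shorter word has the same set
$\Res(x)$. Fix a computation for each minimal word $x$. By
Lemma~\ref{lem:levels}\,c) it has fewer than $B$ levels of any one height,
since otherwise we could delete a factor $u_{ij}$ from $x$.

Let $w\in W$ be such that $xw$ is live, and continue the computation on $w$.
If it exposes $\gamma_i$, then it exposes $\gamma_j$ for all $i\leq j\leq m$.
Prefixes of $w$ have nonnegative height. So
Lemma~\ref{lem:levels}\,a) and b) give $\abs{h(x_j)-h(x)}\leq C$ for all
these $j$. Hence $m-i+1<B'$, where $B'=(2C+1)B$.

Write the configuration after $x$ as $\kappa\gamma$, where $\kappa$ consists
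of the state and the top $\min(m,B')$ stack symbols. We call $\kappa$ the
\emph{top} of $x$. We have shown:
\begin{itemize}
\item[$(*)$] If $x$ is minimal with top $\kappa$, if $w\in W$, and if $xw$ is
live, then $\kappa\xrightarrow{w}\kappa'$ for some $\kappa'$ with nonempty
stack.
\end{itemize}
For $m<B'$ this uses that the stack cannot become empty before $\rmk$ is
read.

For $w,w'\in W$ write $w\approx_\kappa w'$ if $\Res(xw)=\Res(xw')$ for all
minimal words $x$ with top $\kappa$. Every live left context can be replaced
by a minimal one. So $\equiv_L$ is, on $W$, the intersection of the finitely
many relations $\approx_\kappa$. It remains to show that each of them has
finite index.

The words $w\in W$ for which $xw$ is not live for any minimal $x$ with top
$\kappa$ form at most one class. Let $w$ be a shortest word in another class.
Choose a minimal $x$ with top $\kappa$ such that $xw$ is live, let $m$ be the
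number of stack symbols after $x$, and take $\kappa'$ from $(*)$. Apply
Lemma~\ref{lem:levels} to the resulting computation on $xw$. Its levels above
$m$ arise while $w$ is read, so their heights lie between $h(x)$ and
$h(x)+C$.

Assume that there are at least $(C+1)B$ such levels. Then there are a
factorization $w=w_1uz$ and a pump $(pX,u,z)$ such that
$\kappa\xrightarrow{w_1}pX\beta$ for some $\beta\in\Gamma^*$. This pump is
not essential. Hence $\Res(x'w)=\Res(x'w_1z)$ for \emph{every} minimal $x'$
with top $\kappa$. The word $w_1z$ is well-matched, because $h(u)=0$. Thus
$w_1z\approx_\kappa w$, contrary to the choice of $w$.

Therefore $\kappa'$ has fewer than $B'+(C+1)B$ stack symbols. Moreover,
$\kappa'$ determines the class of $w$: if a minimal word $x'$ leads to
$\kappa\gamma'$, then $\Res(x'w)\rmk=L(\kappa'\gamma')$. So $\approx_\kappa$
has finitely many classes.
\end{proof}

We now run two searches in parallel. The first one looks for a word in
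$L\setminus W$, or for a pump together with a computation
$\kappa_0\xrightarrow{x}pX\gamma$ and a word which separates $\Res(xuz)$ from
$\Res(xz)$. Each candidate can be checked effectively. By
Theorem~\ref{thm:akmv} and Lemmas~\ref{lem:necessary}
and~\ref{lem:sufficient}, this search succeeds exactly if $L$ is not a
well-matched visibly pushdown language.

The second search enumerates the deterministic visibly pushdown automata
$\mathcal A$ and tests whether $L=L(\mathcal A)\cap W$. Both sides are
effectively deterministic context-free, and equality of such languages is
decidable \cite{Sen01}. Exactly one of the two searches succeeds, which
proves Theorem~\ref{thm:dec}.
\end{proof}

\subsection{Recognizing Church-Rosser congruential languages}
A \emph{queue machine} has a finite state set $Q$, an initial state, an
alphabet $B$, an initial queue content $z\in B^+$ and a partial map
$\tau:Q\times B\to Q\times B^*$. In a step it removes the first letter $b$ of
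the queue. If it is in state $q$ and $\tau(q,b)=(q',y)$, then it enters $q'$
and appends $y$. It \emph{stops} if $\tau(q,b)$ is undefined. Queue machines
simulate tag systems, so stopping is $\Sigma_1$-complete \cite{Min67}.

We may assume that all appended words have the same length $k\geq2$. For this
we pad them with a new letter $\square$ and put
$\tau(q,\square)=(q,\square^k)$. In particular, the queue is never empty.

\begin{theorem}\label{thm:undec}
From a queue machine one can construct a deterministic one-turn pushdown
automaton whose language $L$ has the following properties.
\begin{enumerate}[a)]
\item If the machine stops, then a subword-reducing Church-Rosser system
defines $L$.
\item If the machine does not stop, then $L$ is not congruential.
\end{enumerate}
\end{theorem}
\begin{proof}
Feed a word $x\in B^*$ to $\tau$ letter by letter, starting in the initial
state. If all transitions are defined, let $F(x)$ be $z$ followed by the
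words produced. Then $\abs{F(x)}=\abs z+k\abs x>\abs x$, and $F$ preserves
the prefix order. Call $x$ \emph{consistent} if $F(x)$ is defined and has the
prefix $x$.

If $xb$ is consistent for a letter $b$, then $xb$ is already a prefix of
$F(x)$. By induction on $n$, a consistent word of length $n$ therefore exists
exactly if the machine performs at least $n$ steps. It is then unique, being
the sequence of the first $n$ letters removed from the queue.

Let $\ol B$ be a disjoint copy of $B$, let $\mathtt 0,\mathtt 1,\#$ be new
letters, and put
\[
L=\{\mathtt 0\,\rev x\#\,\ol x\mid x\in B^*\}\ \cup\
  \{\mathtt 1\,\rev x\#\,\ol{F(x)}\mid F(x)\text{ is defined}\}.
\]
A deterministic automaton remembers the first letter and pushes $\rev x$.
After $\#$ it pops the letters of $x$ in their original order and checks the
rest of the input.

a) Choose $n\geq1$ such that no word of length $n$ is consistent. For
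$x\in B^n$ and $b\in B$ take the rule
\begin{equation}\label{eq:rule0}
\rev{(xb)}\#\,\ol{xb}\ \to\ \rev x\#\,\ol x .
\end{equation}
Next let $x\in B^n$ and $e\in B^{\abs Q}$ be such that $F(xe)$ is defined.
While $e$ is fed to $\tau$ after $x$, some state occurs twice. Choose one
such loop, delete it to obtain $e'$, and take the rule
\begin{equation}\label{eq:rule1}
\rev{(xe)}\#\,\ol{F(xe)}\ \to\ \rev{(xe')}\#\,\ol{F(xe')} .
\end{equation}
All these rules are subword-reducing.

Both sides of \eqref{eq:rule0} have the factor $\rev x\#\,\ol x$. If it
occurred in a word of $L$ beginning with $\mathtt 1$, then $x$ would be
consistent. So for both sides the contexts leading into $L$ are exactly the
pairs $(\mathtt 0\rev s,\ol s)$ with $s\in B^*$.

Both sides of \eqref{eq:rule1} have the factor $\rev x\#\,\ol{F(x)}$. For
the same reason it occurs in no word of $L$ beginning with $\mathtt 0$. So
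for both sides the contexts leading into $L$ are exactly the pairs
$(\mathtt 1\rev s,\ol t)$, where $t$ is the word produced on $s$ from the
state reached by $xe$ and by $xe'$. Thus the system respects $L$.

All left sides belong to $B^+\#\,\ol B^+$. Hence two overlapping occurrences
share the letter $\#$, and so they share the word $x$. They cannot be of
different kinds, since $x$ is not consistent. Left sides of the same kind
have the same lengths on each side of $\#$, so the occurrences coincide.
There are thus no nontrivial critical pairs.

A word of $L$ with at least $n+\abs Q$ letters from $B$ is reducible. Hence
only finitely many words of $L$ are irreducible.

b) Let $\xi_n$ be the consistent word of length $n$, which exists for all
$n$, and let $w_n=\mathtt 0\,\rev{\xi_n}\#\,\ol{\xi_n}\in L$. We claim:
\begin{quote}
If $w_n=ufv$ with $2\abs f<n$ and $f\equiv_Lg$, then $g=f$.
\end{quote}
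The claim implies b). Indeed, let $L$ be a union of classes of the congruence
generated by a finite system. Then for all large $n$ no rule changes $w_n$ in
either direction, so $L$ contains infinitely many singleton classes.

To prove the claim, note that $ugv\in L$. We distinguish three cases.

If $\#$ occurs in $u$, then $ugv$ begins with $\mathtt 0\,\rev{\xi_n}\#$.
The only such word in $L$ is $w_n$.

If $\#$ occurs in $v$, then $ugv$ ends with $\#\,\ol{\xi_n}$. Apart from
$w_n$, such a word of $L$ has the form $\mathtt 1\,\rev x\#\,\ol{\xi_n}$ with
$\abs z+k\abs x=n$. It is shorter than $w_n$ by more than $n/2$. This is
impossible, because $\abs{w_n}-\abs{ugv}\leq\abs f$.

Finally, let $\#$ occur in $f$. Then $f=\rev{\xi_i}\#\,\ol{\xi_j}$,
$u=\mathtt 0\rev s$ and $v=\ol t$, where $\xi_n=\xi_is=\xi_jt$. Write
$F(\xi_n)=\xi_nt'$. Both contexts $(\mathtt 0\rev s,\ol t)$ and
$(\mathtt 1\rev s,\ol{tt'})$ lead $f$ into $L$, and so they lead $g$ into
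$L$. Therefore $g=\rev x\#\,\ol y$ with
\[ xs=yt\qquad\text{and}\qquad F(xs)=ytt'=xst'. \]
In particular, $xs$ is consistent. Comparing lengths gives
$\abs z+(k-1)\abs{xs}=\abs{t'}=\abs z+(k-1)n$, so $\abs{xs}=n$. By
uniqueness $xs=yt=\xi_n$, and hence $g=f$.
\end{proof}

\begin{corollary}
It is $\Sigma_1$-complete to decide whether the language of a deterministic
pushdown automaton is Church-Rosser congruential. Among the automata for
which it is, no computable function of the size of the automaton bounds the
size of a smallest defining system. Both statements hold already for one-turn
automata.
\end{corollary}
\begin{proof}
Hardness is Theorem~\ref{thm:undec}. For the rest it suffices to decide
whether a given length-reducing system $S$ is confluent and defines $L$. Then
the positive instances can be enumerated, and a computable bound would make
the problem decidable.

Confluence is tested on the critical pairs. The language $L\cap\IRR_S$ is
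effectively context-free, so its finiteness is decidable. For a word $f$ and
a new letter $\diamond$, the language
$\{u\diamond v\mid u,v\in A^*,\ ufv\in L\}$ is effectively deterministic
context-free. Comparing these languages for the two sides of each rule, by
\cite{Sen01}, decides whether $S$ respects $L$.
\end{proof}

\section{Conclusion}
We have extended the theorem of Diekert, Kufleitner, Reinhardt and Walter
from regular languages to well-matched visibly pushdown languages. For
deterministic context-free languages, membership in this class is decidable,
whereas the Church-Rosser congruential property is not. This settles both
parts of Kfoury's problem.

Some related questions are left open. We do not know whether one can decide
if an arbitrary visibly pushdown language, without end markers, is
Church-Rosser congruential. The same question arises for deterministic
one-counter languages. The proof of Theorem~\ref{thm:dec} uses that all words
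of the language are well-matched, so it does not decide whether a
deterministic context-free language is a visibly pushdown language in
general. Finally, that proof gives no useful bound on the running time, and
it would be interesting to avoid the general equivalence test.

\begin{thebibliography}{99}
\bibitem{AKMV05} R.~Alur, V.~Kumar, P.~Madhusudan, M.~Viswanathan.
Congruences for visibly pushdown languages. In \emph{ICALP 2005}, LNCS 3580,
1102--1114.
\bibitem{AM04} R.~Alur, P.~Madhusudan. Visibly pushdown languages. In
\emph{STOC 2004}, 202--211.
\bibitem{BS85} L.~Boasson, G.~S\'enizergues. NTS languages are deterministic
and congruential. \emph{J. Comput. Syst. Sci.} 31 (1985), 332--342.
\bibitem{BO93} R.~Book, F.~Otto. \emph{String-Rewriting Systems}. Springer,
1993.
\bibitem{DKRW15} V.~Diekert, M.~Kufleitner, K.~Reinhardt, T.~Walter. Regular
languages are Church-Rosser congruential. \emph{J. ACM} 62 (2015),
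Article~39.
\bibitem{DKW12} V.~Diekert, M.~Kufleitner, P.~Weil. Star-free languages are
Church-Rosser congruential. \emph{Theor. Comput. Sci.} 454 (2012), 129--135.
\bibitem{Kfo26} A.~Kfoury. String rewriting systems: brief introduction and
sample of open problems. arXiv:2608.19397, 2026.
\bibitem{Knu67} D.~E.~Knuth. A characterization of parenthesis languages.
\emph{Inform. Control} 11 (1967), 269--289.
\bibitem{McN67} R.~McNaughton. Parenthesis grammars. \emph{J. ACM} 14 (1967),
490--500.
\bibitem{MNO88} R.~McNaughton, P.~Narendran, F.~Otto. Church-Rosser Thue
systems and formal languages. \emph{J. ACM} 35 (1988), 324--344.
\bibitem{Meh80} K.~Mehlhorn. Pebbling mountain ranges and its application to
DCFL-recognition. In \emph{ICALP 1980}, LNCS 85, 422--435.
\bibitem{Min67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.
\bibitem{Sen01} G.~S\'enizergues. $L(A)=L(B)$? Decidability results from
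complete formal systems. \emph{Theor. Comput. Sci.} 251 (2001), 1--166.
\bibitem{Ste67} R.~E.~Stearns. A regularity test for pushdown machines.
\emph{Inform. Control} 11 (1967), 323--340.
\bibitem{Sti01} C.~Stirling. Decidability of DPDA equivalence. \emph{Theor.
Comput. Sci.} 255 (2001), 1--31.
\bibitem{Val75} L.~G.~Valiant. Regularity and related problems for
deterministic pushdown automata. \emph{J. ACM} 22 (1975), 1--10.
\bibitem{Wal17} T.~Walter. Parikh-reducing Church-Rosser representations for
some classes of regular languages. arXiv preprint, March 2017.
\end{thebibliography}
\end{document}
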